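\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ub}{\underline{u}}
\newcommand{\als}{\alpha_{\sup}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the bound on the smoothing effect]
{A short proof of the bound\\ on the maximal smoothing effect\\
for nonlinear scalar conservation laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Junca proved that, for every smooth nonlinear flux and in every dimension,
the uniform Sobolev regularity of entropy solutions is at most the one
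conjectured by Lions, Perthame and Tadmor. We give a short and elementary
proof of his theorem. Lagrange interpolation provides a direction in which
fast oscillations produce no shock. The conservation of their mean square
and the Poincar\'e inequality then bound all their Sobolev norms from
below. No asymptotic expansion is used, and the nonlinearity exponent of
the flux does not have to be computed.
\end{abstract}

\maketitle

{\small
\noindent{\bf Key-words}: scalar conservation laws, smoothing effect,
high frequency waves, sublevel sets, fractional Sobolev spaces.
\medskip

\noindent{\bf Mathematics Subject Classification}:
Primary: 35L65, 35B65; Secondary: 35B10, 46E35.
}

\tableofcontents

\section{Introduction}

This note gives a simpler proof of the main result of Junca
\cite[Theorem 5.1]{J}. That result provides a family of entropy solutions
which is bounded in the Sobolev space singled out by Lions, Perthame and
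Tadmor \cite{LPT}, and unbounded in every space of higher order. We use
the same kind of waves as \cite{J}, and we shorten their analysis.
Subsection \ref{ss-set} fixes the setting. Subsection \ref{ss-other}
compares the argument with earlier ones and ends with the plan of the note.

\subsection{Smoothing in Sobolev spaces}\label{ss-set}

Let $M>0$ and $F\in C^\infty([-M,M],\R^d)$. Extend $F$ smoothly to $\R$ and
put $a=F'$. We consider the Cauchy problem
\begin{equation}\label{cl}
 \partial_t u+\operatorname{div}_x F(u)=0,\qquad
 u(0,\cdot)=u_0\in L^\infty(\R^d,[-M,M]).
\end{equation}
By Kru\v{z}kov's theorem \cite{K}, it has exactly one bounded entropy
solution on each strip $[0,T]\times\R^d$. A bounded $C^1$ solution satisfies
the entropy conditions by the chain rule, so it is that solution. Apart from
this fact, we only use calculus.

\begin{dfn}{\bf[Nonlinear flux \cite{LPT}]}\label{def}
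Let $\als$ be the supremum of the numbers $\alpha\ge0$ for which there is a
constant $C$ such that
\begin{equation}\label{nd}
 \operatorname{meas}\{v\in[-M,M]:\ |\tau+\xi\cdot a(v)|\le\delta\}
 \le C\delta^\alpha
\end{equation}
for all $\delta>0$ and all unit vectors $(\tau,\xi)\in\R\times\R^d$.
The flux is \emph{nonlinear} if $\als>0$.
\end{dfn}

One always has $\als\le1$. Indeed, if $(\tau,\xi)$ is orthogonal to
$(1,a(0))$, then $\tau+\xi\cdot a(v)=O(|v|)$, and the set in \eqref{nd} has
measure at least $c\delta$ for small $\delta$.

For a nonlinear flux and $t>0$, the functions $u(t,\cdot)$ are bounded in
$W^{s,1}_{loc}$, uniformly with respect to $u_0$, when $s<\als/(2+\als)$
\cite{LPT}. Tadmor and Tao \cite{TT} reach $s<\als/(1+2\als)$ under a further
assumption on $a'$. The conjecture of \cite{LPT} is that the right range is
$s<\als$. Junca's theorem, which is contained in Theorem \ref{main} below,
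excludes a uniform bound for $s>\als$.

Our Sobolev norms are the usual ones. Let $\Omega\subset\R^N$ be open,
$1\le p<\infty$, and $s=j+\sigma\ge0$ with $j$ an integer and $0\le\sigma<1$.
Set
\[
 |f|_{s,p,\Omega}^p=\sum_{|\beta|=j}
 \begin{cases}
 \displaystyle\int_\Omega|\partial^\beta f|^p & \text{if }\sigma=0,\\[3mm]
 \displaystyle\int_\Omega\int_\Omega
 \frac{|\partial^\beta f(y)-\partial^\beta f(z)|^p}{|y-z|^{N+\sigma p}}
 \,dy\,dz & \text{if }\sigma>0.
 \end{cases}
\]
The norm of $W^{s,p}(\Omega)$ is the sum of $|f|_{s,p,\Omega}$ and of the
$|f|_{i,p,\Omega}$ for the integers $0\le i<s$. Bounds in
$W^{s,p}_{loc}(\R^d)$ and in $W^{s,p}_{loc}([0,T]\times\R^d)$ mean bounds on
$B$ and on $(0,T)\times B$ respectively, for every ball $B\subset\R^d$.

\subsection{Other approaches to the bound}\label{ss-other}
\mbox{}\smallskip

\underline{One dimensional case}.
De Lellis and Westdickenberg \cite{DW} obtained the bound for power law
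fluxes. Castelli and Junca \cite{CJ1} treat all smooth nonlinear fluxes.
They outline the argument of \cite{J} for $d=1$ and observe that the time
interval can be made arbitrarily long. They also build, by characteristics,
individual solutions of almost critical regularity in fractional $BV$ spaces.
\smallskip

\underline{Multidimensional case}.
The proof in \cite{J} has three parts. The first is a WKB expansion in the
spirit of \cite{CJR}, justified in $C^1$. The second identifies $1/\als$ with
an integer $d_F$ defined by the derivatives of the flux; it rests on four
lemmas, three of which come from \cite{BJ}. The third is a chain of five
lemmas on the Sobolev seminorms of order $s<1$ of oscillating profiles, in one
or several space variables, with or without time.

Later works pursue other conclusions, which we do not recover. Individual
solutions of limited regularity are built in \cite{CJ2} on a bounded time
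interval, and in \cite{GJ,GGJJ} for all times. Cheverry, Harb and Junca
\cite{CHJ} extend the WKB analysis to non-constant ground states. In their
Appendix~A they establish the critical Sobolev scaling of the oscillations
and transfer it to the exact solutions.
\smallskip

\underline{The present proof}.
Each of the three parts of \cite{J} is replaced by one short argument.
\begin{itemize}
\item The exact solution is never compared with a limit profile. Its mean and
mean square over a period are conserved, and this already shows that it keeps
oscillating.
\item The value of $\als$ is not needed. We only need one degenerate state and
direction, and we read them off from the failure of \eqref{nd}. This avoids
the inductive sublevel set estimate and its version with parameters.
\item The lower bound is the Poincar\'e inequality on cubes whose side is the
wavelength. It is the same in space and in space-time, and it holds for every
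$s\ge 0$. In particular it covers $s>1$, which is the relevant range when
$\als=1$.
\end{itemize}
The tools themselves are classical: characteristics, the fractional
Poincar\'e inequality, and interpolation at well separated points of a
sublevel set (for the last one, see Carbery, Christ and Wright \cite{CCW}).
The idea of oscillating with amplitude $\eps$ and wavelength $\eps^{1/\als}$,
in a direction orthogonal to the first derivatives of $a$, is taken from
\cite{J}.
\smallskip

Sections \ref{s-wave}, \ref{s-flux} and \ref{s-sob} deal with the waves, the
flux and the Sobolev norms respectively. The theorem is stated and deduced in
Section~\ref{s-main}.

\section{High frequency plane waves}\label{s-wave}

Write $b=a_1$ for the velocity in the direction $x_1$. A sine wave in this
direction stays smooth as long as $b$ varies little on its range.

\begin{prop}{\bf[Persistence of oscillations]}\label{wave}
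Let $r,\lambda,T>0$ and $I=[m-r,m+r]\subset[-M,M]$ satisfy
\begin{equation}\label{small}
 4\pi\,T\,r\,\max_I|b'|\le\lambda .
\end{equation}
Let $u$ be the entropy solution of \eqref{cl} with
$u_0(x)=m+r\sin(2\pi x_1/\lambda)$. Then, on $[0,T]\times\R^d$, the function
$w=u-m$ is smooth and $\lambda$-periodic in $x_1$, and
\begin{equation}\label{size}
 |w|\le r,\qquad |\nabla w|\le A\,r/\lambda,
\end{equation}
where $\nabla$ is the gradient in all the variables and
$A=4\pi(1+\max_{[-M,M]}|a|)$. Moreover, on every segment $J$ of length
$\lambda$ parallel to the $x_1$ axis,
\begin{equation}\label{mean}
 \int_J w\,dx_1=0,\qquad \frac1\lambda\int_J|w|\,dx_1\ge\frac r2 .
\end{equation}
\end{prop}

\begin{proof}
Let $g(y)=m+r\sin(2\pi y/\lambda)$. For $0\le t\le T$ and $x_1\in\R$, the map
$v\mapsto g(x_1-t\,b(v))$ takes its values in $I$, and by \eqref{small} it is
$\frac12$-Lipschitz on $I$. So it has a unique fixed point $u(t,x_1)$, which
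lies in $I$, is $\lambda$-periodic in $x_1$, and equals $g(x_1)$ at $t=0$.
With $y=x_1-t\,b(u)$ we have $1+t\,b'(u)g'(y)\ge\frac12$. By the implicit
function theorem, $u$ is smooth and
\[
 \partial_{x_1}u=\frac{g'(y)}{1+t\,b'(u)g'(y)},\qquad
 \partial_tu=-b(u)\,\partial_{x_1}u .
\]
Hence $u$ is the entropy solution, and \eqref{size} holds.

For any smooth $\eta$ we have $\partial_t\eta(u)+\partial_{x_1}q(u)=0$, where
$q'=\eta'b$. So the means of $w$ and $w^2$ over a period keep their initial
values $0$ and $r^2/2$. Since $w^2\le r|w|$, this gives \eqref{mean}.
\end{proof}

\section{Degenerate directions of a smooth flux}\label{s-flux}

To satisfy \eqref{small} with a very small $\lambda$, we need a direction in
which the velocity is very flat near some state.

\begin{lem}{\bf[From large sublevel sets to a flat direction]}\label{flat}
Let $k\ge1$ be an integer. If \eqref{nd} with $\alpha=1/k$ holds for no
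constant $C$, then there are $\ub\in[-M,M]$ and a unit vector $\xi\in\R^d$
such that
\begin{equation}\label{orth}
 \xi\cdot a^{(j)}(\ub)=0,\qquad 1\le j\le k .
\end{equation}
\end{lem}

\begin{proof}
For each integer $n\ge1$, the constant $C=2kn^2$ fails. So there are
$\delta_n>0$ and a unit vector $(\tau_n,\xi_n)$ such that, with
$\varphi_n=\tau_n+\xi_n\cdot a$ and $h_n=n\delta_n^{1/k}$, the set
\[
 E_n=\{v\in[-M,M]:\ |\varphi_n(v)|\le\delta_n\}
\]
has measure greater than $2knh_n$. In particular $h_n\le M$. Cut $[-M,M]$
into $n$ equal intervals. One of them, $I_n$, satisfies
$\operatorname{meas}(E_n\cap I_n)>2kh_n$. Then $k$ intervals of length $2h_n$
cannot cover $E_n\cap I_n$, so we can pick in this set, one after the other,
points $v_0,\dots,v_k$ at mutual distances at least $h_n$.

Let $0\le j\le k$, and let $P$ be the polynomial of degree at most $j$ which
agrees with $\varphi_n$ at $v_0,\dots,v_j$. By Rolle's theorem,
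$(\varphi_n-P)^{(j)}$ vanishes at some $z_{n,j}\in I_n$. Lagrange's formula
for $P$ gives
\[
 |\varphi_n^{(j)}(z_{n,j})|
 =j!\,\Bigl|\sum_{i=0}^{j}
   \frac{\varphi_n(v_i)}{\prod_{l\le j,\ l\ne i}(v_i-v_l)}\Bigr|
 \le(j+1)!\,\frac{\delta_n}{h_n^{j}}
 =(j+1)!\,\frac{h_n^{k-j}}{n^k},
\]
which tends to $0$ as $n\to\infty$. Along a subsequence, $(\tau_n,\xi_n)$
tends to a unit vector $(\tau,\xi)$ and the intervals $I_n$ tend to a point
$\ub$. Thus $\tau+\xi\cdot a$ vanishes at $\ub$, together with its first $k$
derivatives. Finally $\xi\neq0$, since otherwise $\tau=-\xi\cdot a(\ub)$ would
vanish too. It remains to normalize $\xi$.
\end{proof}

\begin{remark}{\it The index $d_F$.}
This remark is not used in the sequel. Let $d_F[v]$ be the least $k$ such that
$a'(v),\dots,a^{(k)}(v)$ span $\R^d$, or $+\infty$ if there is none, and let
$d_F=\sup_{|v|\le M}d_F[v]$. The formula $\als=1/d_F$ of
\cite[Theorem 3.1]{J} follows from the lemma. Indeed, the compact set $Z_k$ of
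the pairs $(\ub,\xi)\in[-M,M]\times S^{d-1}$ satisfying \eqref{orth} is empty
exactly when $k\ge d_F$. In that case the lemma gives $\als\ge1/k$. If on the
contrary $(\ub,\xi)\in Z_k$, then $\xi\cdot(a(v)-a(\ub))=O(|v-\ub|^{k+1})$,
so $\als\le1/(k+1)$.

In \cite{J} a flux is also called nonlinear when $d_F[v]<\infty$ for every
$v\in[-M,M]$, that is, when $\bigcap_kZ_k=\emptyset$. As the compact sets
$Z_k$ decrease, this means $d_F<\infty$, which agrees with
Definition~\ref{def}.
\end{remark}

\section{Sobolev estimates}\label{s-sob}

Properties \eqref{size} and \eqref{mean} give all the bounds we need. Let $S$
denote either $\R^d$ or the strip $(0,T)\times\R^d$, and let $N$ be its
dimension.

\begin{lem}{\bf[Amplitude $r$ and wavelength $\lambda$]}\label{sob}
Let $\Omega\subset S$ be open, bounded and nonempty, and let $1\le p<\infty$.
If $w\in C^\infty(S)$ is $\lambda$-periodic in $x_1$ and satisfies
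\eqref{size} and \eqref{mean}, then
\begin{align}
 |w|_{s,p,\Omega}&\le C\,r\lambda^{-s}
   &&\text{for }0\le s\le1,\label{up}\\
 |w|_{s,p,\Omega}&\ge c\,r\lambda^{-s}
   &&\text{for }s\ge0\text{ and }\lambda\le\lambda_0.\label{low}
\end{align}
The positive constants $C,c,\lambda_0$ depend only on $\Omega,s,p$ and $A$.
\end{lem}

\begin{proof}
\underline{Upper bound}. For $s=0$ and $s=1$ it follows at once from
\eqref{size}. For $0<s<1$, the convexity of $S$ and \eqref{size} give
\[
 |w|^p_{s,p,\Omega}
 \le\operatorname{meas}(\Omega)\,r^p\int_{\R^N}
   \frac{\min(2,A|h|/\lambda)^p}{|h|^{N+sp}}\,dh
 =(C\,r\lambda^{-s})^p .
\]

\underline{Lower bound}. Write $s=j+\sigma$ as before, and let $J$ be a
segment as in \eqref{mean}. Each function $\partial_{x_1}^iw$ has zero mean on
$J$: by \eqref{mean} if $i=0$, and by periodicity if $i\ge1$. So it vanishes
somewhere on $J$, whence
$\int_J|\partial_{x_1}^iw|\le\lambda\int_J|\partial_{x_1}^{i+1}w|$.

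Let $K\subset\Omega$ be an open cube of side $\lambda$ with edges parallel to
the axes, and put $f=\partial_{x_1}^jw$. Using the last inequality $j$ times,
then \eqref{mean}, and integrating in the other variables, we get
\[
 \int_Kf=0,\qquad \lambda^{-N}\int_K|f|\ge\tfrac12\,r\lambda^{-j}.
\]
Jensen's inequality now gives
\begin{equation}\label{cube}
 \lambda^N\bigl(\tfrac12\,r\lambda^{-j}\bigr)^p
 \le\int_K|f|^p\le C\lambda^{\sigma p}\,|w|^p_{s,p,K}.
\end{equation}
The second inequality is trivial if $\sigma=0$. If $\sigma>0$, it is the
Poincar\'e inequality: since $f(y)=\lambda^{-N}\int_K(f(y)-f(z))\,dz$,
\[
 \int_K|f|^p\le\lambda^{-N}\int_K\int_K|f(y)-f(z)|^p\,dy\,dz
 \le\lambda^{-N}(\sqrt N\lambda)^{N+\sigma p}\,|w|^p_{s,p,K}.
\]
For small $\lambda$, the set $\Omega$ contains at least $c\lambda^{-N}$
disjoint cubes $K$, and $\sum_K|w|^p_{s,p,K}\le|w|^p_{s,p,\Omega}$. Summing
\eqref{cube} over these cubes proves \eqref{low}.
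\end{proof}

\section{Waves of critical regularity}\label{s-main}

\subsection{The main theorem}

The case $p=1$ of the following statement, for some $T>0$, is
\cite[Theorem 5.1]{J}. Other values of $p$ are also considered in \cite{J}.

\begin{thm}{\bf[Bound on the uniform smoothing effect]}\label{main}
Let $F\in C^\infty([-M,M],\R^d)$ be a nonlinear flux. There is a state
$\ub\in[-M,M]$ with the following property. For every $T>0$ there are initial
data $u_0^\eps:\R^d\to[-M,M]$, $0<\eps<1$, with
$\|u_0^\eps-\ub\|_{L^\infty(\R^d)}<\eps$, whose entropy solutions $u_\eps$ are
smooth on $[0,T]\times\R^d$ and satisfy, for every $1\le p<\infty$:
\begin{itemize}
\item if $0\le s\le\als$, the family $(u_\eps)_{0<\eps<1}$ is bounded in
\[
 W^{s,p}_{loc}([0,T]\times\R^d)\quad\text{and in}\quad
 C^0([0,T],W^{s,p}_{loc}(\R^d));
\]
\item if $s>\als$, it is unbounded in each of these two spaces. More
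precisely, for every ball $B$ there is $c>0$ such that, for all small $\eps$
and all $t\in[0,T]$,
\[
 |u_\eps|_{s,p,(0,T)\times B}\ge c\,\eps^{1-s/\als},\qquad
 |u_\eps(t,\cdot)|_{s,p,B}\ge c\,\eps^{1-s/\als}.
\]
\end{itemize}
\end{thm}

\begin{proof}
Let $\gamma=1/\als\in[1,\infty)$, and let $k\ge0$ be the integer with
$k<\gamma\le k+1$. There are $\ub$ and a unit vector $\xi$ satisfying
\eqref{orth}: the condition is empty if $k=0$, and otherwise Lemma \ref{flat}
applies because $1/k>\als$. An orthogonal change of the space variables,
applied also to $F$, preserves entropy solutions and balls, and changes the
seminorms by bounded factors. So we may assume $\xi=(1,0,\dots,0)$, that is,
$b=\xi\cdot a$. By \eqref{orth} and Taylor's formula, there is $L>0$ such that
\[
 |b'(v)|\le L\,|v-\ub|^k\qquad\text{for }|v|\le M .
\]
For $0<\eps<1$, set
\[
 r=\eps\min(M,1/3),\qquad\lambda=2\pi TL\,\eps^\gamma,
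\]
and choose an interval $I=[m-r,m+r]\subset[-M,M]$ containing $\ub$. On $I$ we
have $|v-\ub|\le2r<\eps$. Therefore
\[
 4\pi\,T\,r\,\max_I|b'|\le2\pi TL\,\eps^{k+1}\le\lambda,
\]
which is \eqref{small}. Let $u_\eps=m+w$ be the solution given by Proposition
\ref{wave}. It takes its values in $I$, so $|u_\eps|\le M$ and
$\|u_0^\eps-\ub\|_{L^\infty}<\eps$. It is smooth on the closed strip, hence
continuous in time with values in every $W^{s,p}(B)$.

For $s>0$ the functions $u_\eps$ and $w$ have the same seminorms, and
$r\lambda^{-s}$ is a constant multiple of $\eps^{1-s/\als}$. Apply Lemma
\ref{sob} to $w$ on $(0,T)\times B$, and to each $w(t,\cdot)$ on $B$; the
constants depend neither on $\eps$ nor on $t$. Since $\als\le1$, the first
assertion follows from \eqref{up}. The second follows from \eqref{low}.
\end{proof}

\subsection{Consequence for the Lions, Perthame, Tadmor conjecture}

Fix $t>0$, $\rho>0$ and $s>\als$, and apply Theorem \ref{main} with $T=t$. The
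solutions at time $t$ issued from the data $u_0\in L^\infty(\R^d,[-M,M])$ with
$\|u_0-\ub\|_{L^\infty}<\rho$ form an unbounded subset of $W^{s,1}(B)$, for
every ball $B$. Hence the supremum $s_{\sup}$ of the exponents of uniform
smoothing satisfies
\[
 s_{\sup}\le\als .
\]

\begin{remark}{\it Scope.}
As in \cite{J}, the result concerns bounds which are uniform with respect to
the data: each $u_\eps$ is smooth up to time $T$. The opposite inequality
$s_{\sup}\ge\als$, conjectured in \cite{LPT}, is not addressed here.
\end{remark}

\end{document}
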